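\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cspan}{\overline{\mathrm{span}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Graded groupoids and covariance algebras]{Graded groupoids and covariance algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\GG$ be a second-countable locally compact Hausdorff \'etale groupoid graded by an amenable discrete group $G$, and let $P$ be a unital subsemigroup of $G$. Clark and Fletcher determined when $C_r^*(\GG)$ is the covariance algebra of the product system formed by its graded components over $P$. We give a short proof of their theorem from the definition of the covariance algebra, by reducing strong covariance to an orthogonality relation between two generators. The proof shows that the first of their infinitely many range conditions implies all the others. We also recover their theorem on Cuntz--Nica--Pimsner algebras.
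\end{abstract}

\maketitle

\section{Introduction}

A continuous cocycle $c$ from an \'etale groupoid $\GG$ to a discrete group $G$ divides $\GG$ into clopen sets $\GG_g:=c^{-1}(g)$, and so grades $C_r^*(\GG)$. Given a unital subsemigroup $P\subseteq G$, one would like to rebuild $C_r^*(\GG)$ from the components whose degrees lie in $P$.

The language for doing so is that of product systems, due to Fowler \cite{Fowler}. Sims and Yeend associated Cuntz--Nica--Pimsner algebras to compactly aligned product systems over quasi-lattice ordered groups \cite{SY}. Sehnem then defined strong covariance, and with it the covariance algebra, for product systems over any unital subsemigroup of a group \cite{Sehnem}. Her uniqueness theorem says that a representation of the covariance algebra is faithful on the fixed-point algebra as soon as it is faithful on the coefficients.

Rennie, Robertson, and Sims treated groupoids graded by $\Z$ in \cite{RRS}, and Clark and Fletcher treated the general case in \cite{CF}. The spaces $\overline{C_c(\GG_p)}$, for $p\in P$, form a product system exactly when $\GG_p\GG_q=\GG_{pq}$ for all $p,q\in P$. For amenable $G$, the main theorem of \cite{CF} says that the covariance algebra of this system is canonically isomorphic to $C_r^*(\GG)$ if and only if $c^{-1}(P)$ generates $\GG$ and a sequence of conditions $(\mathrm R_1),(\mathrm R_3),\ldots$ on the range map holds. The first of these reads
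\[
r(\GG_p)\cap r(\GG_q)\subseteq\overline{\bigcup_{m\in pP\cap qP}r(\GG_m)}\qquad\text{for all }p,q\in P.
\]
The proof in \cite{CF}, which is the only earlier one we know, verifies strong covariance by analysing supports of words of arbitrary length. It obtains surjectivity from the Stone--Weierstrass theorem. For injectivity it combines Sehnem's uniqueness theorem, a coaction on $C_r^*(\GG)$, and a uniqueness theorem for normal coactions.

Our proof rests on a relation that involves only two generators: if two creation operators on the Fock module have orthogonal ranges, then the corresponding elements of $C_r^*(\GG)$ should have orthogonal ranges. This relation follows from $(\mathrm R_1)$ by evaluating one convolution at one point. An argument with no groupoids in it (Proposition~\ref{prop:norm}) then computes the ideal of strong covariance relations exactly. That one computation gives both strong covariance and faithfulness on the fixed-point algebra, so neither uniqueness theorem is needed, and nor is the coaction on $C_r^*(\GG)$. It also shows that $(\mathrm R_1)$ implies every $(\mathrm R_n)$, a reduction made in \cite[Lemma~4.1]{CF} only for the stronger conditions in which the closure is omitted. The three Stone--Weierstrass arguments of \cite{CF} are replaced by the factorisation $f=(fh^*)h$ (Lemma~\ref{lem:open}).

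Several ingredients come from earlier work. The idea of comparing a word of degree $e$ with a coefficient on Sehnem's modules $\X_F$ is in \cite[Lemma~4.3]{CF}, and our proof that the range conditions are necessary is a shortened form of the one in \cite[Proposition~4.4]{CF}. Testing words against vectors of $\X_F$ is also the method behind Sehnem's uniqueness theorem. Our orthogonality relation is related to the vanishing condition on words that she uses for faithful product systems in \cite[\S6]{SehnemEnv}. For quasi-lattice ordered groups, she recovers Fell bundles from their positive fibres in \cite{SehnemFell}.

Section~\ref{sec:background} fixes the definitions and Section~\ref{sec:construct} builds the product system. The main theorem is Theorem~\ref{thm:main}. Section~\ref{sec:qlog} deduces the version for Cuntz--Nica--Pimsner algebras, and Section~\ref{sec:examples} contains two examples.

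\section{Background and preliminaries}
\label{sec:background}

Throughout, $P$ is a unital subsemigroup of a discrete group $G$ with identity $e$.

\subsection{Product systems and their representations}

A product system over $P$ with coefficient algebra $A$ consists of $C^*$-correspondences $\X_p$ over $A$, with $\X_e=A$, and an associative multiplication on $\X=\bigsqcup_{p\in P}\X_p$. The multiplication extends the module actions and induces isomorphisms $\X_p\otimes_A\X_q\cong\X_{pq}$. We include the case $p=e$, so the left actions $\phi_q:A\to\mathcal L_A(\X_q)$ are nondegenerate, as in \cite{Sehnem}. This will be automatic for groupoids.

A representation $\psi$ of $\X$ in a $C^*$-algebra is a multiplicative map that is linear on each fibre, is a $*$-homomorphism on $A$, and satisfies $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ for $x,y$ in the same fibre. If $\psi$ is injective on $A$, then it is isometric on every fibre. Let $\tilde t:\X\to\T_\X$ be the universal representation, and let $\psi_*$ be the homomorphism on $\T_\X$ induced by $\psi$.

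For $\xi\in\X_p$, we call $\tilde t(\xi)$ and $\tilde t(\xi)^*$ \emph{letters}, of degrees $p$ and $p^{-1}$. A \emph{word} is a product of letters, and its degree is the product of their degrees. The words span a dense subspace of $\T_\X$. The closed span of the words of degree $e$ is the fixed-point algebra $\T_\X^e$.

The Fock representation $L$ acts on $\bigoplus_{q\in P}\X_q$ by $L(\xi)x=\xi x$. We call a vector \emph{homogeneous} if it lies in one summand. For $\xi\in\X_p$, the adjoint $L(\xi)^*$ vanishes on $\X_q$ when $q\notin pP$, and $L(\xi)^*(\eta y)=\langle\xi,\eta\rangle y$ for $\eta\in\X_p$ and $y\in\X$. By checking on such products $\eta y$, we see that every representation $\psi$ satisfies
\begin{equation}
\label{eq:adjoint}
\psi(\xi)^*\psi(x)=\psi(L(\xi)^*x)\qquad\text{for $\xi\in\X_p$ and $x\in\X_q$ with $q\in pP$.}
\end{equation}
If $w$ is a word of degree $g$, then $L_*(w)$ maps $\X_q$ into $\X_{gq}$ when $gq\in P$, and to zero otherwise.

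\subsection{Strongly covariant representations}

The following definitions are those of \cite[\S3.1]{Sehnem}. For a finite set $F\subseteq G$ and $q\in P$, put
\[
F(q):=\{g\in F:q\in gP\},
\]
so that $F(q)\subseteq F(qk)$ for all $k\in P$. Define
\[
N_{q,F}:=\bigcap_{\substack{k\in P\\F(qk)\neq F(q)}}\ker\phi_k
\qquad\text{and}\qquad
\X_F:=\bigoplus_{q\in P}\X_q\cdot N_{q,F},
\]
where an empty intersection is $A$. Sehnem writes $I_{q^{-1}(q\vee F)}$ for $N_{q,F}$.

For any ideal $N$, a vector $x\in\X_q$ lies in $\X_q\cdot N$ if and only if $\langle x,x\rangle\in N$. Since $\langle xy,xy\rangle=\langle y,\langle x,x\rangle y\rangle$, it follows that for $x\in\X_q$,
\begin{equation}
\label{eq:membership}
x\in\X_F\iff x\X_k=\{0\}\text{ for all $k\in P$ with }F(qk)\neq F(q).
\end{equation}
The submodules $\X_F$ decrease as $F$ grows. The ideal $N_{q,F}$ depends only on the set $q^{-1}F$, so right $A$-linearity gives
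\begin{equation}
\label{eq:translate}
L_*(w)\X_F\subseteq\X_{gF}\qquad\text{for each word $w$ of degree $g$.}
\end{equation}
In particular, $\T_\X^e$ acts on $\X_F$. Set
\[
\|b\|_F:=\big\|L_*(b)|_{\X_F}\big\|
\qquad\text{and}\qquad
J_e:=\big\{b\in\T_\X^e:\lim_F\|b\|_F=0\big\},
\]
where the finite subsets of $G$ are directed by inclusion. (In \cite{CF,Sehnem}, the operator $L_*(b)|_{\X_F}$ is written as the corner at $e$ of an operator on $\bigoplus_{g\in G}\X_{gF}$.)

A representation $\psi$ is \emph{strongly covariant} if $\psi_*(J_e)=\{0\}$. The \emph{covariance algebra} $A\times_\X P$ is the quotient of $\T_\X$ by the ideal generated by $J_e$, and $j$ denotes the representation of $\X$ in this quotient. Thus there is a homomorphism $\widehat\psi$ on $A\times_\X P$ with $\widehat\psi\circ j=\psi$ precisely when $\psi$ is strongly covariant.

The next fact is from the proof of \cite[Proposition~3.5]{Sehnem}. We include Sehnem's argument, with a maximal choice in place of her iteration.

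\begin{lem}
\label{lem:faithful}
For each finite $F\subseteq G$, the left action of $A$ on $\X_F$ is injective, and hence isometric.
\end{lem}

\begin{proof}
Let $0\neq a\in A$. Among the $q\in P$ with $a\X_q\neq\{0\}$, of which $e$ is one, choose $q$ so that $F(q)$ has as many elements as possible. Take $x\in\X_q$ with $ax\neq0$. If $F(qk)\neq F(q)$, then $ax\X_k\subseteq a\X_{qk}=\{0\}$ by maximality. So $ax\in\X_F$ by \eqref{eq:membership}. As $a^*(ax)\neq0$, the element $a^*$ acts nontrivially on $\X_F$, and therefore so does $a$.
\end{proof}

\subsection{Groupoids and their $C^*$-algebras}

Let $\GG$ be a second-countable locally compact Hausdorff \'etale groupoid. Its range and source maps $r$ and $s$ are open, its open bisections form a basis, and a product of open bisections is an open bisection. The algebra $C_r^*(\GG)$ is the completion of $C_c(\GG)$, with the operations
\[
(fh)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)h(\beta)
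\qquad\text{and}\qquad
f^*(\gamma)=\overline{f(\gamma^{-1})},
\]
in the norm given by the regular representations on $\ell^2(s^{-1}(u))$ for $u\in\GG^{(0)}$. By \cite[Proposition~II.4.2]{Renault}, the identity on $C_c(\GG)$ extends to an injective linear contraction $C_r^*(\GG)\to C_0(\GG)$, under which both formulas remain valid. We therefore treat elements of $C_r^*(\GG)$ as continuous functions on $\GG$.

\section{Constructing the product system}
\label{sec:construct}

For an open set $U\subseteq\GG$, let $B(U)$ be the closure of $C_c(U)$ in $C_r^*(\GG)$. Clearly $B(U)^*=B(U^{-1})$. Elements of $B(U)$ vanish off $U$, so
\begin{equation}
\label{eq:order}
B(U)\subseteq B(V)\iff U\subseteq V.
\end{equation}
A partition of unity shows that, for any family of open sets $U_i$,
\begin{equation}
\label{eq:union}
B\Big(\bigcup_iU_i\Big)=\cspan\bigcup_iB(U_i).
\end{equation}
There is also a rule for products. For bisections it is well known; compare \cite[Example~2.11]{BE}.

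\begin{lem}
\label{lem:open}
If $U,V\subseteq\GG$ are open, then $\cspan\,B(U)B(V)=B(UV)$.
\end{lem}

\begin{proof}
The convolution formula gives $C_c(U)C_c(V)\subseteq C_c(UV)$. For the other inclusion, \eqref{eq:union} lets us assume that $U$ and $V$ are bisections. Given $f\in C_c(UV)$, choose $h\in C_c(V)$ equal to $1$ on the compact set $(s|_V)^{-1}(s(\supp f))$. Then $h^*h$ is supported in $\GG^{(0)}$ and equals $1$ on $s(\supp f)$. Hence $f=(fh^*)h$, and $fh^*\in C_c(UVV^{-1})\subseteq C_c(U)$.
\end{proof}

Fix a continuous cocycle $c:\GG\to G$, and put
\[
\GG_g:=c^{-1}(g)\quad\text{for $g\in G$},\qquad
\X(\GG)_p:=B(\GG_p)\quad\text{for $p\in P$}.
\]
As in \cite[Lemma~3]{RRS}, we may identify $B(\GG_e)$ with $C_r^*(\GG_e)$. Indeed, on $C_c(\GG_e)$ the regular representation of $\GG$ at $u$ splits over the sets $\GG_g\cap s^{-1}(u)$. If $\gamma$ lies in such a set, then right multiplication by $\gamma^{-1}$ identifies that summand with the regular representation of $\GG_e$ at $r(\gamma)$. So the two reduced norms agree.

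Each $\X(\GG)_p$ is a $C^*$-correspondence over $C_r^*(\GG_e)$ under multiplication, with $\langle x,y\rangle=x^*y$. Since $(xy)^*(x'y')=y^*(x^*x')y'$, multiplication induces an inner-product preserving bimodule map
\[
\X(\GG)_p\otimes_{C_r^*(\GG_e)}\X(\GG)_q\to\X(\GG)_{pq}.
\]
By Lemma~\ref{lem:open}, its range is $B(\GG_p\GG_q)$. So, by \eqref{eq:order}, $\X(\GG):=\bigsqcup_{p\in P}\X(\GG)_p$ is a product system if and only if
\[
\GG_p\GG_q=\GG_{pq}\qquad\text{for all $p,q\in P$.}
\]
Following \cite{CF}, we then call $c$ \emph{unperforated}. We assume this from now on.

\section{Groupoid $C^*$-algebras as covariance algebras}
\label{sec:main}

We begin with a criterion for strong covariance that applies to any product system $\X$ over $P$ with coefficient algebra $A$.

\begin{defn}
A representation $\psi$ of $\X$ \emph{preserves orthogonality} if, for all $\xi,x\in\X$,
\[
L(\xi)^*L(x)=0\implies\psi(\xi)^*\psi(x)=0.
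\]
\end{defn}

\begin{prop}
\label{prop:norm}
Suppose that $\psi$ preserves orthogonality, is injective on $A$, and satisfies $\psi_*(\T_\X^e)=\psi(A)$. Then
\[
\lim_F\|b\|_F=\|\psi_*(b)\|\qquad\text{for all $b\in\T_\X^e$.}
\]
Hence $J_e=\T_\X^e\cap\ker\psi_*$. In particular, $\psi$ is strongly covariant and $\widehat\psi$ is injective on $j_*(\T_\X^e)$.
\end{prop}

\begin{proof}
We claim that for each word $w$ there is a finite set $F\subseteq G$ such that
\begin{equation}
\label{eq:intertwine}
\psi_*(w)\psi(x)=\psi(L_*(w)x)\qquad\text{for all homogeneous $x\in\X_F$.}
\end{equation}
Any larger finite set then works as well. If $F$ works for $w$, and $F'$ works for a word $w'$ of degree $g$, then $F'\cup g^{-1}F$ works for $ww'$ by \eqref{eq:translate}. So it is enough to consider letters.

Let $\xi\in\X_p$. Every $F$ works for $\tilde t(\xi)$. For $\tilde t(\xi)^*$, take $F=\{p\}$ and let $x\in\X_q\cap\X_F$. If $q\in pP$, then \eqref{eq:intertwine} is \eqref{eq:adjoint}. Suppose that $q\notin pP$, and let $k\in P$ and $y\in\X_k$. If $qk\in pP$, then $xy=0$ by \eqref{eq:membership}; if $qk\notin pP$, then $L(\xi)^*$ vanishes on $\X_{qk}$. Either way $L(\xi)^*(xy)=0$. Thus $L(\xi)^*L(x)=0$, and so $\psi(\xi)^*\psi(x)=0$. Since $L(\xi)^*x=0$ too, the claim is proved.

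Now let $b$ be a finite sum of words of degree $e$, and write $\psi_*(b)=\psi(a)$ with $a\in A$. For all sufficiently large $F$ and all homogeneous $x\in\X_F$, the claim gives
\[
\psi(L_*(b)x)=\psi_*(b)\psi(x)=\psi(ax).
\]
Because $\psi$ is injective on each fibre, $L_*(b)$ acts on $\X_F$ as $a$ does. By Lemma~\ref{lem:faithful},
\[
\|b\|_F=\|a\|=\|\psi_*(b)\|.
\]
Such sums $b$ are dense in $\T_\X^e$, and the seminorms $\|\cdot\|_F$ and $\|\psi_*(\cdot)\|$ are all dominated by the norm. So the limit formula holds on all of $\T_\X^e$.
\end{proof}

We return to the groupoid. The inclusion $I:\X(\GG)\to C_r^*(\GG)$ is a representation that is injective on $C_r^*(\GG_e)$, and $I_*$ sends words of degree $g$ into $B(\GG_g)$. So Proposition~\ref{prop:norm} applies to $I$ whenever $I$ preserves orthogonality.

For an odd integer $n\geq1$, the range condition of Clark and Fletcher \cite[(4.1)]{CF} asks that for all $p,p_1,\ldots,p_n\in P$, with $g:=p_1p_2^{-1}\cdots p_{n-1}^{-1}p_n$,
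\begin{equation}
\label{eq:range}
\tag{$\mathrm R_n$}
r(\GG_p)\cap r(\GG_{p_1}\GG_{p_2}^{-1}\cdots\GG_{p_{n-1}}^{-1}\GG_{p_n})\subseteq\overline{\bigcup_{m\in pP\cap gP}r(\GG_m)}.
\end{equation}

\begin{prop}
\label{prop:equivalent}
The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $I$ is strongly covariant;
\item \eqref{eq:range} holds for every odd $n\geq1$;
\item $(\mathrm R_1)$ holds;
\item $I$ preserves orthogonality.
\end{enumerate}
\end{prop}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is trivial, and (iv)$\Rightarrow$(i) is Proposition~\ref{prop:norm}.

(iii)$\Rightarrow$(iv). Let $\xi\in\X(\GG)_p$ and $x\in\X(\GG)_q$, and suppose that $z:=\xi^*x$ is nonzero. We must show that $L(\xi)^*L(x)\neq0$. The set $V:=\{s(\gamma):z(\gamma)\neq0\}$ is nonempty and open. Since $z$ vanishes off $\GG_p^{-1}\GG_q$, the open set $r(\GG_qV)$ meets $r(\GG_p)\cap r(\GG_q)$. By $(\mathrm R_1)$, it therefore meets $r(\GG_{qk})$ for some $k\in P$ with $qk\in pP$. So there are $\mu\in\GG_{qk}$, $\beta\in\GG_q$, and $\gamma\in\GG$ with
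\[
r(\mu)=r(\beta),\qquad s(\beta)=s(\gamma),\qquad z(\gamma)\neq0.
\]
Choose $y\in C_c(\GG_k)$, supported in a bisection, with $y(\beta^{-1}\mu)=1$. As $qk\in pP$, equation \eqref{eq:adjoint} for $I$ gives $L(\xi)^*L(x)y=zy$. This is nonzero, because $(zy)(\gamma\beta^{-1}\mu)=z(\gamma)$.

(i)$\Rightarrow$(ii). Suppose that \eqref{eq:range} fails for $p,p_1,\ldots,p_n$, and let $K$ be the closed set on its right-hand side. Then there are $\alpha\in\GG_p$ and $\gamma=\gamma_1\gamma_2^{-1}\cdots\gamma_n$, with $\gamma_i\in\GG_{p_i}$, such that $r(\alpha)=r(\gamma)\notin K$. Choose nonnegative functions $f\in C_c(\GG_p\setminus r^{-1}(K))$ and $f_i\in C_c(\GG_{p_i})$ with $f(\alpha)=f_i(\gamma_i)=1$, and put
\[
w:=\tilde t(f)^*\,\tilde t(f_1)\tilde t(f_2)^*\cdots\tilde t(f_n).
\]
The operator $L(f)^*$ vanishes on $\X(\GG)_m$ for every $m\in P\cap gP$. This is automatic if $m\notin pP$. If $m\in pP$, then $L(f)^*$ acts on $\X(\GG)_m$ as multiplication by $f^*$, which gives zero because $r(\supp f)$ misses $r(\GG_m)\subseteq K$. The last $n$ letters of $w$ form a word of degree $g$, so $L_*(w)=0$, and hence $w^*w\in J_e$. But $I_*(w)$ is a convolution of nonnegative functions, and $I_*(w)(\alpha^{-1}\gamma)\geq1$. Thus $I_*(w^*w)\neq0$, and (i) fails.
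\end{proof}

We can now prove \cite[Theorem~4.6]{CF}, together with the reduction to $n=1$.

\begin{thm}
\label{thm:main}
Let $\GG$ be a second-countable locally compact Hausdorff \'etale groupoid, let $P$ be a unital subsemigroup of an amenable discrete group $G$, and let $c:\GG\to G$ be a continuous unperforated cocycle. The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $I$ induces an isomorphism $\widehat I:C_r^*(\GG_e)\times_{\X(\GG)}P\to C_r^*(\GG)$;
\item $c^{-1}(P)$ generates the groupoid $\GG$, and \eqref{eq:range} holds for every odd $n\geq1$;
\item $c^{-1}(P)$ generates the groupoid $\GG$, and $(\mathrm R_1)$ holds.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:equivalent}, the range conditions in (ii) and in (iii) are each equivalent to the existence of the homomorphism $\widehat I$. So we assume that $\widehat I$ exists. We show that it is surjective exactly when $c^{-1}(P)$ generates $\GG$, and that it is always injective.

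The subgroupoid $\mathcal H$ generated by $c^{-1}(P)$ is the union of all finite products of the open sets $\GG_p$ and $\GG_p^{-1}$, for $p\in P$. The range of $\widehat I$ is the closed span of all finite products of the spaces $B(\GG_p)$ and $B(\GG_p)^*$. By Lemma~\ref{lem:open} and \eqref{eq:union}, this range is $B(\mathcal H)$. By \eqref{eq:order}, it equals $C_r^*(\GG)$ if and only if $\mathcal H=\GG$.

For injectivity, write $C$ for the covariance algebra and $C^e:=j_*(\T_{\X(\GG)}^e)$. Propositions~\ref{prop:norm} and~\ref{prop:equivalent} show that $\widehat I$ is injective on $C^e$. We pass from $C^e$ to $C$ using the usual conditional expectation, whose construction we recall.

Let $u_g$ be the canonical unitaries in $C^*(G)$. Sending $\xi\in\X(\GG)_p$ to $j(\xi)\otimes u_p$ defines a representation in the minimal tensor product $C\otimes C^*(G)$. On $\T_{\X(\GG)}^e$ it induces $b\mapsto j_*(b)\otimes1$, so it is strongly covariant and yields a homomorphism $\delta:C\to C\otimes C^*(G)$. Applying the trivial character of $G$ in the second factor gives a left inverse for $\delta$. Since $G$ is amenable, the canonical trace $\tau$ on $C^*(G)$ is faithful, and hence so is the slice map $\id\otimes\tau$. Thus $E:=(\id\otimes\tau)\circ\delta$ is a faithful positive contraction on $C$.

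For a word $w$, the map $E$ fixes $j_*(w)$ if $w$ has degree $e$, and kills it otherwise. By linearity and continuity, $E(C)\subseteq C^e$ and
\[
\widehat I(E(z))=1_{\GG_e}\cdot\widehat I(z)\qquad\text{for all $z\in C$,}
\]
where the product on the right is pointwise. If $\widehat I(z)=0$, then $\widehat I(E(z^*z))=0$. Hence $E(z^*z)=0$, and so $z=0$.
\end{proof}

\begin{rem}
Amenability was used only to make $E$ faithful. For an arbitrary $G$, condition (iii) gives a surjection $\widehat I$ whose kernel is $\{z\in C:E(z^*z)=0\}$. One inclusion was just proved. For the other, if $E(z^*z)=0$ and $b=\widehat I(z)$, then $\sum_{s(\gamma)=u}|b(\gamma)|^2=(b^*b)(u)=0$ for every unit $u$.
\end{rem}

\section{Specialising to quasi-lattice ordered groups}
\label{sec:qlog}

Suppose now that $(G,P)$ is quasi-lattice ordered. For $p,q\in P$, either $pP\cap qP=(p\vee q)P$ for a unique $p\vee q\in P$, or the intersection is empty and we write $p\vee q=\infty$. We set $\GG_\infty:=\emptyset$.

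For a product system $\X$ and $m\in pP$, define $\iota_p^m:\mathcal K_A(\X_p)\to\mathcal L_A(\X_m)$ by $\iota_p^m(S)(xy)=(Sx)y$ for $x\in\X_p$ and $y\in\X_{p^{-1}m}$. The system is \emph{compactly aligned} if $\iota_p^m(S)\iota_q^m(T)$ is compact whenever $S$ and $T$ are compact and $m=p\vee q<\infty$. A representation $\psi$ gives homomorphisms $\psi^{(p)}$ on $\mathcal K_A(\X_p)$ that send the rank-one operator $\Theta_{x,y}$ to $\psi(x)\psi(y)^*$. It is \emph{Nica covariant} if $\psi^{(p)}(S)\psi^{(q)}(T)$ equals $\psi^{(m)}(\iota_p^m(S)\iota_q^m(T))$ when $m=p\vee q<\infty$, and equals zero when $p\vee q=\infty$.

The next lemma contains \cite[Lemma~5.1]{CF}. The condition on the ideals $D_p$ in its proof is the one that Sehnem calls simplifiability in \cite{SehnemFell}.

\begin{lem}
\label{lem:Nica}
The system $\X(\GG)$ is compactly aligned and $I$ is Nica covariant if and only if
\begin{equation}
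\label{eq:Nica}
r(\GG_p)\cap r(\GG_q)=r(\GG_{p\vee q})\qquad\text{for all $p,q\in P$.}
\end{equation}
\end{lem}

\begin{proof}
Put $U_p:=\GG_p\GG_p^{-1}$ and $D_p:=B(U_p)$. For $\gamma\in\GG_e$, each of the conditions $r(\gamma)\in r(\GG_p)$ and $s(\gamma)\in r(\GG_p)$ is equivalent to $\gamma\in U_p$. Hence
\[
U_pU_q=\{\gamma\in\GG_e:r(\gamma)\in r(\GG_p)\cap r(\GG_q)\}.
\]
The inclusion $\supseteq$ in \eqref{eq:Nica} always holds, as $c$ is unperforated. So by Lemma~\ref{lem:open} and \eqref{eq:order}, condition \eqref{eq:Nica} says that $D_pD_q\subseteq D_{p\vee q}$ for all $p,q\in P$.

By Lemma~\ref{lem:open} again, $D_p$ is the ideal $\cspan\,\X(\GG)_p\X(\GG)_p^*$ of $C_r^*(\GG_e)$. Since $\Theta_{x,y}=\phi_p(xy^*)$, the compact operators on $\X(\GG)_p$ are exactly the $\phi_p(d)$ with $d\in D_p$. For these, $I^{(p)}(\phi_p(d))=d$ and $\iota_p^m(\phi_p(d))=\phi_m(d)$.

Let $d\in D_p$, $d'\in D_q$, and $m=p\vee q$. If $m=\infty$, then the Nica relation says that $dd'=0$, that is, $dd'\in D_\infty$. Suppose that $m<\infty$. If $dd'\in D_m$, then $\phi_m(d)\phi_m(d')$ is compact and $I^{(m)}$ sends it to $dd'$, as required. Conversely, the Nica relation places $dd'$ in the range of $I^{(m)}$, which is $D_m$.
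\end{proof}

See \cite{SY} for the definitions of $\tilde\phi$-injectivity and of the Cuntz--Nica--Pimsner algebra $\mathcal{NO}_\X$, whose canonical representation is Nica covariant by construction. Like Clark and Fletcher, we use \cite[Proposition~4.6]{Sehnem}. It states that if $\X$ is compactly aligned and $\tilde\phi$-injective, and either every $\phi_p$ is injective or $P$ is directed, then there is an isomorphism $\mathcal{NO}_\X\cong A\times_\X P$ matching the canonical representations. We recover \cite[Theorem~5.3]{CF}.

\begin{thm}
\label{thm:CNP}
Let $(G,P)$ be quasi-lattice ordered with $G$ amenable, and let $\X(\GG)$ be $\tilde\phi$-injective. Assume that every $\phi_p$ is injective or that $P$ is directed. The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\X(\GG)$ is compactly aligned and $I$ induces an isomorphism $\mathcal{NO}_{\X(\GG)}\to C_r^*(\GG)$;
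\item \eqref{eq:Nica} holds and $c^{-1}(P)$ generates $\GG$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Nica}, each of (i) and (ii) implies both compact alignment and \eqref{eq:Nica}. We may therefore assume these, and identify $\mathcal{NO}_{\X(\GG)}$ with the covariance algebra. Since \eqref{eq:Nica} implies $(\mathrm R_1)$, the equivalence follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

Topological higher-rank graphs and semigroup actions are treated in \cite[\S6]{CF}. In those examples $(\mathrm R_1)$ holds without the closure. Our first example needs the closure, and our second shows that the method extends beyond groupoids.

\begin{exam}
Take $(G,P)=(\Z^2,\N^2)$, and let $Y$ be $[0,1]\times\{0,1\}^2$ with the point $(0,(1,1))$ removed. Let $\GG\subseteq Y\times Y$ be the \'etale equivalence relation consisting of the pairs $((t,v),(t,v'))$, with range $(t,v)$ and cocycle value $v'-v$. Each slice $\{v:(t,v)\in Y\}$ is closed downwards in $\N^2$, so $c$ is unperforated and $c^{-1}(P)$ generates $\GG$. Moreover,
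\[
r(\GG_p)=\{(t,v)\in Y:(t,v+p)\in Y\}.
\]
The two open sets in \eqref{eq:Nica} agree on the dense set where $t>0$. So $(\mathrm R_1)$ holds, and $C_r^*(\GG)$ is the covariance algebra of $\X(\GG)$. However, \eqref{eq:Nica} fails, since $(0,(0,0))$ lies in $r(\GG_{(1,0)})\cap r(\GG_{(0,1)})$ but not in $r(\GG_{(1,1)})$.
\end{exam}

\begin{exam}
Let $B$ be the reduced cross-sectional algebra of a Fell bundle $(B_g)_{g\in G}$ over an amenable discrete group, and suppose that $\cspan\,B_pB_q=B_{pq}$ for $p,q\in P$. Then $\X=\bigsqcup_{p\in P}B_p$ is a product system. Its inclusion in $B$ induces an isomorphism $B_e\times_\X P\cong B$ if and only if the inclusion preserves orthogonality and its image generates $B$.

For necessity, note that if $L(\xi)^*L(x)=0$, then $w=\tilde t(\xi)^*\tilde t(x)$ satisfies $w^*w\in J_e$. For sufficiency, apply Proposition~\ref{prop:norm} and then the injectivity argument of Theorem~\ref{thm:main}, with the canonical expectation $B\to B_e$ in place of multiplication by $1_{\GG_e}$.
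\end{exam}

\begin{thebibliography}{9}

\bibitem{BE}
A.~Buss and R.~Exel, \emph{Fell bundles over inverse semigroups and twisted \'etale groupoids}, J. Operator Theory \textbf{67} (2012), 153--205.

\bibitem{CF}
L.~O. Clark and J.~Fletcher, \emph{Groupoid algebras as covariance algebras}, arXiv:1906.02855 (2019).

\bibitem{Fowler}
N.~J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Renault}
J.~Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Mathematics, vol.~793, Springer, Berlin, 1980.

\bibitem{RRS}
A.~Rennie, D.~Robertson, and A.~Sims, \emph{Groupoid algebras as Cuntz--Pimsner algebras}, Math. Scand. \textbf{120} (2017), 115--123.

\bibitem{Sehnem}
C.~F. Sehnem, \emph{On $C^*$-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{SehnemFell}
C.~F. Sehnem, \emph{Fell bundles over quasi-lattice ordered groups and $C^*$-algebras of compactly aligned product systems}, arXiv:2001.00998 (2020).

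\bibitem{SehnemEnv}
C.~F. Sehnem, \emph{$C^*$-envelopes of tensor algebras of product systems}, J. Funct. Anal. \textbf{283} (2022), 109707.

\bibitem{SY}
A.~Sims and T.~Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\end{thebibliography}

\end{document}
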